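\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\Vd}{V_{\rm d}}
\newcommand{\ar}{\alpha_{\rm r}}

\begin{document}

\title{Discontinuous onset of density and pseudo-spin waves in a bilayer of soft-core bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the roton instabilities of a bilayer of Rydberg-dressed bosons with the ground state of its Gross-Pitaevskii energy. For every layer spacing and every density imbalance, we prove that a modulated state undercuts the homogeneous superfluid while both roton gaps are still open, and that the density contrast jumps at the transition. The Bogoliubov-de Gennes phase boundary is therefore a spinodal along its entire length. This includes the pseudo-spin channel, where layer exchange forbids the cubic term that makes a single layer freeze discontinuously. There, coupling to the density mode makes the quartic coefficient of a staggered square or rhombic lattice negative. The proof rests on a closed form of the interlayer interaction and on bounds that are uniform in the spacing.
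\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Weakly admixing a Rydberg level to the atomic ground state gives an interaction that saturates at short distances~\cite{Johnson,Henkel}. Its Fourier transform changes sign, so a condensate of dressed atoms develops a roton and, at strong coupling, becomes a supersolid~\cite{Henkel,Cinti}.

In a single two-dimensional layer, freezing precedes the closing of the roton gap. Three soft wave vectors can form a triangle, and the resulting cubic term in the energy makes the transition discontinuous~\cite{Kirzhnits,Pomeau,Macri}. Lewin and Nam have established rigorously that the one-component Gross-Pitaevskii (GP) functional has a phase transition~\cite{Lewin}.

Pouresmaeeli, Abedinpour, and Tanatar~\cite{PAT} studied two coupled layers in the Bogoliubov-de Gennes (BdG) approximation. They found rotons in both the density and the pseudo-spin modes, and drew a phase diagram from the couplings at which these rotons soften. Such a linear analysis leaves open whether the superfluid remains the ground state up to that boundary.

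For the pseudo-spin roton the single-layer argument fails, because exchanging the layers reverses the order parameter and forbids a cubic term. A continuous transition is then a real possibility. Lee, Baillie, and Blakie found numerically that spin stripes in a planar dipolar mixture emerge continuously at spin-roton softening, apart from a small region of triangular order~\cite{Lee}. Modulated phases of Rydberg-dressed mixtures have also been mapped numerically~\cite{Hsueh,Mixtures}. To our knowledge, the order of the transition in the bilayer has not been determined.

In this paper, we prove that the transition is discontinuous, and occurs strictly before roton softening, for all spacings and imbalances. That a spin modulation can gain energy by inducing a density modulation is familiar from the Landau theory of stripes~\cite{Zachar}, and staggered square and rhombic lattices are known from classical Coulomb bilayers~\cite{Goldoni}. Here we compute this gain microscopically and show that it always outweighs the quartic kinetic cost.

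The result is stated and proved in Sec.~\ref{sec:main}, where we also consider counterflow and quantum fluctuations. Section~\ref{sec:results} discusses its scope.

\section{Stability of the homogeneous superfluid}\label{sec:main}
We use the model of Ref.~\cite{PAT}. Bosons of mass $m$ occupy two planes a distance $d>0$ apart and interact through $U/[1+(R/r_c)^6]$, where $R$ is their three-dimensional separation. We set $\hbar=m=r_c=1$. The mean densities are $n_{1,2}=n(1\pm p)$ with $0\le p<1$, and the couplings are $\alpha=nU$ and $\alpha_i=n_iU$. The intralayer and interlayer Fourier transforms, divided by $U$, are $V_{11}=V_{22}=\Vs$ and $V_{12}=V_{21}=\Vd$. We write $V_\pm=\Vs\pm\Vd$.

Consider periodic densities $n_i[1+\delta_i({\bf r})]$ with any unit cell and $\langle\delta_i\rangle=0$, where brackets denote the spatial average. Phase gradients only add energy, so we take real wave functions. The GP energy per area, relative to the homogeneous state, is $F/U$ with
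\be\label{F}
\begin{split}
F={}&\sum_i\frac{\alpha_i}{8}\Big\langle\frac{|\nabla\delta_i|^2}{1+\delta_i}\Big\rangle\\
&+\frac12\sum_{{\bf q}\ne0}\sum_{ij}\alpha_i\alpha_jV_{ij}(q)\,\delta_i({\bf q})\delta_j(-{\bf q}).
\end{split}
\ee
Its quadratic part is $\frac12\sum_{\bf q}\delta^\dagger D(q)\delta$, where
\be\label{D}
D_{ij}(q)=\tfrac14\alpha_iq^2\delta_{ij}+\alpha_i\alpha_jV_{ij}(q).
\ee
The squared BdG frequencies are the eigenvalues of $q^2D_{ij}/\sqrt{\alpha_i\alpha_j}$.

The roton threshold $\ar(d,p)$ is the largest $\alpha$ for which $D(q)\ge0$ at all $q$. It is finite because $\Vs$ takes negative values. The matrix $V_{ij}(q)$ is positive definite near $q=0$ and bounded, so at $\alpha=\ar$ there are a wave number $k>0$ and a real vector $e\neq0$ with
\be\label{null}
D(k)\,e=0 .
\ee
The ground-state threshold $\alpha_*(d,p)$ is the infimum of the couplings at which some periodic state has $F<0$. For fixed $\delta_i$, the ratio $F/\alpha$ is a nonnegative constant plus a term linear in $\alpha$. A state with $F<0$ thus keeps this property at all larger couplings.

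\medskip\noindent{\bf Theorem.} {\it For every $d>0$ and $0\le p<1$,
\be\label{main}
\alpha_*(d,p)<\ar(d,p).
\ee
Moreover, every periodic state with $F<0$ at coupling $\alpha$ satisfies
\be\label{jump}
\max_{i,{\bf r}}\,[1+\delta_i({\bf r})]>\ar/\alpha .
\ee}

The homogeneous superfluid is therefore metastable for $\alpha_*<\alpha<\ar$, and the contrast of the states that replace it cannot tend to zero as $\alpha\downarrow\alpha_*$. This is what we mean by a discontinuous transition.

To prove Eq.~\eqref{jump}, suppose that $1+\delta_i\le\Lambda$ everywhere. Replacing the denominators in Eq.~\eqref{F} by $\Lambda$ bounds $F$ from below by $\Lambda^{-2}$ times the quadratic form at coupling $\Lambda\alpha$. Hence $F\ge0$ if $\Lambda\alpha\le\ar$.

To prove Eq.~\eqref{main}, it is enough by continuity to find a state with $F<0$ at $\alpha=\ar$. We work at this coupling in Secs.~\ref{sec:density}--\ref{sec:imb}.

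\subsection{Interactions in closed form}
We have $(1+x^3)^{-1}=\frac13\sum_jc_j/(x+c_j)$, with $c_j=1,-e^{\pm i\pi/3}$. The planar Fourier transform of $1/(r^2+a^2)$ is $2\pi K_0(qa)$ for ${\rm Re}\,a>0$. Therefore
\be\label{closed}
\Vd(q)=\frac{2\pi}{3}\sum_jc_jK_0\Big(q\sqrt{d^2+c_j}\Big),
\ee
and $\Vs$ is the value at $d=0$. In Sec.~\ref{sec:bounds} we deduce the following three properties, valid for all $d>0$.

(a) On $0<q\le3.1$ we have $\Vs>0$, and $(\Vd-\Vs)/q^2$ either is negative throughout or has a positive derivative throughout.

(b) $\Vd-\Vs\le q^2/60$ for $3.1\le q\le4$, and $\Vd-\Vs\le q^2/64$ for $q\ge4$.

(c) For $0\le\lambda\le1$, the function $u(q)=4(\Vs+\lambda\Vd)/q^2$ obeys
\be\label{u}
u(q)\le\begin{cases}-0.013,&4.38\le q\le5.66,\\ -0.021,&q=4.8,\\ \phantom{-}0.0045,&q\ge6.2.\end{cases}
\ee

\subsection{Density rotons}\label{sec:density}
Let $s({\bf r})$ be a real periodic superposition of plane waves of wave number $k$, and let $w({\bf r})$ be a real trigonometric polynomial with the same periods and zero mean. We take
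\be\label{trial}
\delta_i=\epsilon\,e_is+\epsilon^2e_i^2w,\qquad C_l=\sum_i\alpha_ie_i^l .
\ee
Integration by parts gives $\langle s|\nabla s|^2\rangle=k^2\langle s^3\rangle/2$ and $\langle s^2|\nabla s|^2\rangle=k^2\langle s^4\rangle/3$. By Eq.~\eqref{null}, the quadratic form contributes nothing at orders $\epsilon^2$ and $\epsilon^3$. Expanding the denominator in Eq.~\eqref{F}, we find
\be\label{exp}
F=-\frac{k^2}{16}C_3\langle s^3\rangle\,\epsilon^3+F_4\,\epsilon^4+O(\epsilon^5).
\ee
If $C_3\ne0$, we choose $s=\sum_{j=1}^3\cos({\bf k}_j\cdot{\bf r})$ with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$. Then $\langle s^3\rangle=3/2$, and $F<0$ for small $\epsilon$ of the appropriate sign. This is the single-layer argument~\cite{Kirzhnits,Pomeau}. It covers the density roton $e=(1,1)$ of the symmetric bilayer.

\subsection{Pseudo-spin rotons}\label{sec:spin}
When $C_3=0$ we need the quartic term. Since $|\nabla s|^2=k^2s^2+\frac12\nabla^2s^2$, we have
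\[
\langle w|\nabla s|^2+2s\nabla s\cdot\nabla w\rangle=\langle w\,(k^2-\tfrac12\nabla^2)s^2\rangle .
\]
Collecting the terms of order $\epsilon^4$ gives
\be\label{F4w}
\begin{split}
\frac{8F_4}{C_4}=\frac{k^2}{3}\langle s^4\rangle+\sum_{{\bf q}\ne0}\Big[&\frac{q^2|w_{\bf q}|^2}{g(q)}\\
&-\Big(k^2+\frac{q^2}{2}\Big)w_{-\bf q}(s^2)_{\bf q}\Big],
\end{split}
\ee
where
\be\label{g}
\frac1{g(q)}=1+\frac{4}{q^2C_4}\sum_{ij}\alpha_i\alpha_je_i^2e_j^2V_{ij}(q).
\ee
Because $D\ge0$, we have $1/g\ge0$. If $1/g$ vanishes at a harmonic of $s^2$, a suitable $w$ makes $F_4$ negative at once. Otherwise the best choice is $w_{\bf q}=g\,(k^2+q^2/2)(s^2)_{\bf q}/(2q^2)$, and the bracket in Eq.~\eqref{F4w} becomes $-g\,(k^2+q^2/2)^2|(s^2)_{\bf q}|^2/(4q^2)$.

Now take $s=\cos({\bf k}_1\cdot{\bf r})+\cos({\bf k}_2\cdot{\bf r})$ with noncollinear wave vectors, and put $Q_{1,2}=|{\bf k}_1\mp{\bf k}_2|$, so that $Q_1^2+Q_2^2=4k^2$. Here $\langle s^4\rangle=9/4$. The function $s^2$ contains cosines of amplitude $1$ at ${\bf k}_1\mp{\bf k}_2$ and of amplitude $1/2$ at $2{\bf k}_1$ and $2{\bf k}_2$. We obtain
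\be\label{F4}
\begin{split}
F_4&=\frac{C_4k^2}{32}\,(3-\Sigma),\\
\Sigma&=\frac9{16}\,g(2k)+\sum_{j=1,2}f\Big(\frac{Q_j^2}{k^2}\Big)g(Q_j),
\end{split}
\ee
with $f(x)=1+(x-2)^2/(8x)$. The roton instability is thus pre-empted whenever $\Sigma>3$ at some angle. This criterion does not depend on the form of the isotropic interactions.

For the pseudo-spin roton of the symmetric bilayer, $e=(1,-1)$ and $g=(1+4\ar V_+/q^2)^{-1}$. This is the square of the BdG structure factor of the \emph{density} mode. Without interactions in that channel, a square lattice would have $\Sigma=41/16<3$. The enhanced response near the density roton is what reverses the sign of $F_4$.

To show this, note that $k$ maximizes $(\Vd-\Vs)/q^2$ and that the maximum is positive. Property (a) then gives $k>3.1$. With $\bar\alpha=\ar$ and $\lambda=1$, we therefore have
\be\label{three}
k>3.1,\quad \frac{k^2}{4}=\bar\alpha\,[\Vd(k)-\Vs(k)],\quad \frac1g=1+\bar\alpha u .
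\ee
The remaining argument uses only Eq.~\eqref{three}.

If $k\le4$, property (b) gives $\bar\alpha\ge15$. We choose the square lattice, $Q_1=Q_2=\sqrt2k\in[4.38,5.66]$. Since $2k>6.2$, property (c) yields
\be\label{sq}
\Sigma\ge\frac{2}{1-0.013\bar\alpha}+\frac{9/16}{1+0.0045\bar\alpha}>3.01 .
\ee
If $k>4$, then $\bar\alpha\ge16$. We choose the rhombic lattice with $Q_1=4.8$, for which $Q_2>6.4$. The arguments of $f$ lie below $1.44$ and above $2.56$, so its values exceed $1.027$ and $1.015$, respectively. Hence
\be\label{rh}
\Sigma\ge\frac{1.027}{1-0.021\bar\alpha}+\frac{1.015+9/16}{1+0.0045\bar\alpha}>3.01 .
\ee
In both equations the first denominator is positive because $1/g>0$. The middle expressions increase with $\bar\alpha$, and we have evaluated them at $15$ and $16$. Thus $F_4<0$, which proves Eq.~\eqref{main} for $p=0$. The pseudo-spin trial state is staggered: the two layers carry the same lattice, shifted by half the diagonal of its cell.

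The following example, which is not part of the proof, indicates the size of the effect. Take $d=1$ and $p=0$. The large-argument series of Eq.~\eqref{closed} gives a pseudo-spin threshold $\ar\approx23.4$ at $k\approx4.2$. With $\vartheta_j={\bf k}_j\cdot{\bf r}$, $k=4.2$, and $Q_1=4.9$, consider
\[
\begin{split}
\psi_{1,2}\propto{}&1\pm0.35(\cos\vartheta_1+\cos\vartheta_2)\\
&+0.16\cos(\vartheta_1-\vartheta_2)+0.05\cos(\vartheta_1+\vartheta_2).
\end{split}
\]
The relevant interactions are $V_-(k)\approx-0.188$, $V_+(Q_1)\approx-0.141$, and $V_+(Q_2)\approx-0.024$. The excess energy per particle is about $1.111-0.0491\alpha$. It turns negative at $\alpha\approx22.6$, and the peak density of this state is about $3.2\,n$.

\subsection{Density imbalanced bilayer}\label{sec:imb}
For $p>0$ no symmetry forbids the cubic term, but $C_3$ might vanish accidentally. Suppose that it does, and put $\nu_i=\alpha_i^{1/3}$. We may then normalize $e=(1/\nu_1,-1/\nu_2)$, and Eq.~\eqref{null} reads
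\be\label{two}
\begin{split}
k^2/4&=-\nu_1^3\Vs(k)+\nu_1\nu_2^2\Vd(k),\\
k^2/4&=-\nu_2^3\Vs(k)+\nu_1^2\nu_2\Vd(k).
\end{split}
\ee
Define
\be
\bar\alpha=\frac{\nu_1\nu_2(\nu_1^2+\nu_2^2)}{\nu_1+\nu_2},\qquad
\lambda=\frac{2\nu_1\nu_2}{\nu_1^2+\nu_2^2}\in(0,1).
\ee
Adding the two lines of Eq.~\eqref{two} with weights $\nu_2$ and $\nu_1$ gives the second relation in Eq.~\eqref{three}. Inserting $e$ into Eq.~\eqref{g} gives the third. Subtracting the two lines and dividing by $\nu_1-\nu_2$ gives
\[
(\nu_1^2+\nu_1\nu_2+\nu_2^2)\Vs(k)=-\nu_1\nu_2\Vd(k).
\]
Since $\Vd(k)>\Vs(k)$, this forces $\Vs(k)<0$, and so $k>3.1$ by property (a). All of Eq.~\eqref{three} holds, and Eqs.~\eqref{sq} and \eqref{rh} apply unchanged. This completes the proof of the theorem, given (a)--(c).

\subsection{Counterflow}
Let $p=0$ and $\alpha_*<\alpha<\ar$, and let the layers move with velocities $\pm{\bf v}$. Denote the mode frequencies at rest by $\Omega_\pm(q)$. The squared frequencies with counterflow~\cite{PAT} are real, have a positive sum, and have the product
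\[
[\Omega_+^2-({\bf v}\cdot{\bf q})^2]\,[\Omega_-^2-({\bf v}\cdot{\bf q})^2].
\]
The homogeneous flow is thus dynamically stable for $v<v_{\rm L}=\min_{q,\pm}\Omega_\pm/q$, and $v_{\rm L}>0$. Multiplying real wave functions by $e^{\pm i{\bf v}\cdot{\bf r}}$ adds $v^2/2$ per particle, whatever the density profile. A modulated state with the same phase windings therefore still has lower energy for all these velocities.

\subsection{Quantum fluctuations}
The theorem also constrains the exact many-body ground state. Fix $\alpha\in(\alpha_*,\ar)$, a periodic state with $F<0$, and a commensurate periodic box of area ${\cal A}$. Let $\hat\delta_i({\bf q})$ be the density operator of layer $i$ divided by its particle number. The interaction operator, multiplied by $2U/{\cal A}$, is
\[
\sum_{\bf q}\sum_{ij}\alpha_i\alpha_jV_{ij}(q)\hat\delta_i({\bf q})\hat\delta_j(-{\bf q})-\frac{2\alpha^2v_0}{n},
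\]
where $v_0\to1$ is the periodized intralayer potential at the origin, in units of $U$.

The interaction is nonnegative in real space, so the Hartree product state bounds the exact energy from above by the GP energy. We cancel the ${\bf q}=0$ terms, drop the kinetic energy, and use the lowest eigenvalue $\Vs-|\Vd|$ of $V_{ij}$. The ground-state expectation values then obey
\be
\sum_{{\bf q}\ne0}(|\Vd|-\Vs)_+\sum_i\alpha_i^2\big\langle|\hat\delta_i({\bf q})|^2\big\rangle_0\ge2|F|-\frac{2\alpha^2v_0}{n},
\ee
where $x_+=\max(x,0)$. Bogoliubov theory with an open roton gap predicts $O(1/n)$ for the left side. The exact value stays of order one as $n\to\infty$ at fixed $\alpha$, uniformly in large boxes.

\subsection{Bounds on the interactions}\label{sec:bounds}
It remains to prove (a)--(c). Put $t=d^2$, $b=\sqrt{1+t}$, and
\[
a=\sqrt{t-e^{i\pi/3}}=A-iB=|a|e^{-i\gamma}.
\]
Then $AB=\sqrt3/4$, $A\ge1/2$, $|a|^4=t^2-t+1\ge3/4$, $\tan\gamma=4B^2/\sqrt3$, and $b^2=3/2+A^2-B^2$.

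We use $K_\nu(z)=\sqrt{\pi/2z}\,e^{-z}H_\nu(z)$, where $H_\nu$ is the average of $(1+\tau/2z)^{\nu-1/2}$ over $\tau>0$ with weight $\tau^{\nu-1/2}e^{-\tau}/\Gamma(\nu+\frac12)$~\cite{DLMF}. For $z=|z|e^{-i\gamma}$ we have $|1+\tau/2z|\ge1$. Taylor's formula and the bound $0\le\arg(1+\tau/2z)\le\tau\sin\gamma/(2|z|)$ give
\be\label{H}
\begin{gathered}
|H_0|\le1,\qquad |H_0-1|\le\frac1{8|z|},\\
0\le-{\rm Im}\,H_0\le\frac{\sin\gamma}{8|z|},\quad
\Big|H_0-1+\frac1{8z}\Big|\le\frac{9}{128|z|^2},\\
\Big|H_2-1-\frac{15}{8z}-\frac{105}{128z^2}\Big|\le\frac{315}{1024|z|^3}.
\end{gathered}
\ee
Let $\theta=\sqrt3q/2$ and
\[
E(q)=\frac{4\pi}{3}\sqrt{\frac{\pi}{2q}}\,e^{-q/2}\approx5.2499\,q^{-1/2}e^{-q/2}.
\]
Equation~\eqref{closed} yields
\begin{align}
\Vs/E&={\rm Im}[e^{i\theta}H_0(qe^{-i\pi/3})]+\tfrac12e^{-q/2}H_0(q),\label{Vs}\\
\Vd/E&\le|a|^{-1/2}e^{-q(A-1/2)}(-\cos\Phi)_+\nonumber\\
&\quad+\tfrac12e^{-q(b-1/2)},\label{Vd}
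\end{align}
with $\Phi=qB+\pi/3+\gamma/2+\arg H_0(qa)$ and $|a|^{-1/2}<1.0367$. In particular,
\be\label{Vs2}
-\frac1{8q}\le\frac{\Vs}{E}-\sin\theta\le\frac1{8q}+\frac12e^{-q/2}.
\ee

\emph{Proof of (a).}
For $q\le1.8$, the inequality $J_0(x)\ge1-x^2/4$ gives $\Vs\ge\frac{2\pi^2}{3\sqrt3}(1-q^2/4)>0.72$. For $1.8\le q\le3.1$, Eq.~\eqref{Vs2} gives $\Vs/E>0.37$. Thus $\Vs>0$.

Suppose that $t\ge2$. Then $\Vd\le\Vd(0)\le\pi/(2t^2)<0.4$. Also $A>1.27$ and $b>1.73$, so Eq.~\eqref{Vd} gives $\Vd/E<0.31$ for $q\ge1.8$. Hence $\Vd<\Vs$ on the whole interval.

For $t\le2$, differentiating Eq.~\eqref{closed} gives
\be\label{mixed}
\partial_q\partial_t\frac{\Vd}{q^2}=\frac{\pi}{3q}\big[K_2(qb)-2|K_2(qa)|\cos\Theta\big],
\ee
where $\Theta=\pi/3+\arg K_2(qa)$. We use the Grosswald-Ismail representation~\cite{Ismail}, valid for $|\arg x|<\pi$,
\[
\frac{K_1(\sqrt x)}{\sqrt x\,K_2(\sqrt x)}=\frac4{\pi^2}\int_0^\infty\frac{d\xi}{\xi(x+\xi^2)[J_2^2(\xi)+Y_2^2(\xi)]}.
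\]
The left side equals $-2\,\partial_x\ln[xK_2(\sqrt x)]$. Integrating from $0$ to $x=q^2a^2$, we find, for a positive measure $\mu$,
\[
\Theta=\frac\pi3+2\gamma+\int d\mu(\xi)\,\arg\Big(\frac{\xi^2}{q^2}+t-\frac12+\frac{i\sqrt3}{2}\Big).
\]
So $\Theta$ increases with $q$ and decreases with $t$. Since $2\gamma\ge\pi/6$ for $t\le2$, we have $\Theta>\pi/2$.

The largest value of $\Theta$ occurs at $q=3.1$ and $t=0$. There, Eq.~\eqref{H} places $H_2$ within $0.0104$ of $1.2597+0.5977i$, so $\arg H_2<0.451$ and
\[
\Theta=\theta+\pi/2+\arg H_2<4.707<3\pi/2 .
\]
Equation~\eqref{mixed} is therefore positive. Integrating it over $t$ from $0$ to $d^2$ proves (a).

\emph{An envelope for $\Vd$.}
We next show that $\Vd\le EM$ for $3.1\le q\le7.2$, where
\be\label{M}
\ln M(q)=-0.9-(q-4)\times\begin{cases}0.735,&q\le4,\\0.835,&q\ge4.\end{cases}
\ee
If $A\ge1$, then $b>3/2$ and $\Vd/E\le e^{-q/2}+\frac12e^{-q}$. This log-convex function lies below $M$ at $q=3.1$, $4$, and $7.2$, and hence in between. The same bound holds if $\Phi\ge3\pi/2$, because $\Phi\le\theta+\pi/2<5\pi/2$.

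Now let $A\le1$ and $\Phi\le3\pi/2$. The function $b^2-(A+\frac12)^2=\frac54-A-3/(16A^2)$ is concave and is nonnegative at $A=\frac12$ and $A=1$. Thus $b\ge A+\frac12$. With $y=3\pi/2-\Phi$ and $\eta=\frac12e^{-q/2}$,
\be\label{Vd2}
\Vd/E\le1.0367\,e^{q/2-qA}[(\sin y)_++\eta].
\ee
On $\sqrt3/4\le B\le\sqrt3/2$, the function $\gamma-3B/2$ first rises and then falls, and both endpoint values exceed $-0.252$. Since $B\le|a|^2$, Eq.~\eqref{H} gives $-\arg H_0\le1/(8q-|a|^{-1})<0.043$. Therefore $\Phi\ge(q+\frac34)B+0.878$. For any $\kappa>0$, the arithmetic-geometric mean inequality then gives
\[
qA\ge3^{1/4}\sqrt{\kappa q(q+\tfrac34)}-\kappa(\tfrac{3\pi}2-0.878-y).
\]
Let $\cot y_0=\kappa$ with $0<y_0<\pi/2$. On $0\le y\le3\pi/2$, the function $(\sin y)_+$ lies below its tangent at $y_0$. Using $1+x\le e^x$, we get
\[
(\sin y)_++\eta\le\sin y_0\,\exp[\kappa(y-y_0)+\eta/\sin y_0].
\]
The variable $y$ now cancels from Eq.~\eqref{Vd2}, leaving $\Vd/E\le e^{L_\kappa}$ with
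\[
L_\kappa=\frac q2-3^{1/4}\sqrt{\kappa q(q+\tfrac34)}+\eta\sqrt{1+\kappa^2}+\ell_\kappa .
\]
Here $\ell_\kappa=\kappa(3\pi/2-0.878-y_0)+\ln(1.0367\sin y_0)$, so that $\ell_{0.8}<2.140$ and $\ell_1<2.739$. Each $L_\kappa$ is convex in $q$, and
\[
\begin{aligned}
L_{0.8}(3.1)&<-0.240,& L_{0.8}(4)&<-0.904,\\
L_1(4)&<-0.901,& L_1(7.2)&<-3.598 .
\end{aligned}
\]
These values lie below $\ln M$, which proves the envelope. For $q\ge7.2$ we simply use
\be\label{tail}
\Vd/E\le1.0367+\tfrac12e^{-q/2}.
\ee

\emph{Proof of (b).}
On $[3.1,4.6]$ we have $-\sin(\theta+\pi/3)/(8q)\ge0.022$, by concavity of the numerator and the endpoint values. Equations~\eqref{H} and \eqref{Vs} then give $\Vs/E\ge\sin\theta+0.479e^{-q/2}+0.014$. On this interval it suffices to show that
\[
G_N=\frac{q^{5/2}e^{q/2}}{N}+\sin\theta+0.479e^{-q/2}+0.014-M
\]
is positive, with $N=315$ for $q\le4$ and $N=336$ for $q\ge4$.

At $q=3.1$, $3.4$, $3.7$, and $4$, the function $G_{315}$ exceeds $0.021$, $0.035$, $0.051$, and $0.105$, respectively. Since $G_{315}''<1.1$ on $[3.1,4]$, it lies at most $1.1\times0.3^2/8<0.013$ below its linear interpolation. On $[4,4.6]$ we have $G_{336}(4)>0.05$ and, term by term, $G_{336}'>0.79-0.87-0.04+0.20>0$.

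For $4.6\le q\le7.2$, we have $q^2/(64E)>1.34$, whereas $(\Vd-\Vs)/E\le M+1+1/(8q)<1.28$. For $q\ge7.2$, the first quantity exceeds $15$ and the second is below $2.1$.

\emph{Proof of (c).}
The upper bounds on $\Vd$ are positive, so they also bound $\lambda\Vd$. For $4.38\le q\le7.2$,
\[
u\le\frac{4E}{q^2}P,\qquad P=\sin\theta+\tfrac12e^{-q/2}+0.029+M .
\]
We need the following values.
\begin{center}
\begin{tabular}{c|ccc}
$q$&4.38&4.8&5.66\\\hline
$-P$ exceeds&0.225&0.566&0.821\\
$4E/q^2$ exceeds&0.0585&0.0377&0.0162\\
$-u$ exceeds&0.0131&0.0213&0.0133
\end{tabular}
\end{center}
The function $P+0.013q^2/(4E)$ is convex on $[4.38,5.66]$ and negative at both ends. This gives the first two lines of Eq.~\eqref{u}.

On $[6.2,7.2]$ we have $\sin\theta<0$, so $P<0.12$, while $4E/q^2<0.01$. For $q\ge7.2$, Eqs.~\eqref{Vs2} and \eqref{tail} give $u\le(4E/q^2)(1.085+\sin\theta)$. Since $\theta<2\pi$ at $q=7.2$,
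\[
1.085+\sin\theta\le1.085+0.867(q-7.2)\le1.085\,e^{0.8(q-7.2)} .
\]
On $[7.2,8.3]$, the factor $4E/q^2$ starts below $0.00413$ and decays at the rate $1/2+5/(2q)>0.8$, so $u<0.0045$. For $q\ge8.3$, we have $u<0.0017\times2.085<0.0045$. This completes the proof.

\section{Results and discussion}\label{sec:results}
We have shown that the homogeneous Rydberg-dressed bilayer never remains the GP ground state up to roton softening. The instability lines of Ref.~\cite{PAT} mark the limit of its metastability. The equilibrium boundary lies at strictly smaller coupling for every spacing and imbalance, and the density contrast jumps there.

When the cubic term is present, a triangular modulation is responsible. When it is absent, by symmetry or by accident, a square or rhombic modulation takes its place. The two rotons of the bilayer cooperate in this case: the pseudo-spin roton supplies the soft modes, and the density roton lowers the cost of their harmonics.

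The theorem does not give the value of $\alpha_*$ or identify the optimal lattice, and the many-body bound does not establish long-range order. The example at $d=r_c$ suggests that the shift in coupling may be only a few percent even when the modulation is strong. An additional contact repulsion would modify $g(q)$ and could allow a continuous transition. Equation~\eqref{F4} tests for the present mechanism in such models using only the static response of the homogeneous state.

\end{document}
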